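\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\field}{\Bbbk}
\newcommand{\id}{\mathit{id}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Bax}{\mathsf{Bax}}
\newcommand{\Dend}{\mathsf{Dend}}
\newcommand{\Quad}{\mathsf{Quad}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\ten}{\otimes}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title[Crossed Baxter operations]{Crossed Baxter operations and the representation of quadri-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar and Loday showed that the endomorphisms of an infinitesimal bialgebra $A$ carry two commuting Baxter operators, and hence form a quadri-algebra. We prove that this is part of a larger structure: $\End(A)$ is an algebra over the Hadamard square of the operad of Baxter algebras, and no proper quotient of this operad acts for all $A$. We also prove the converse of their theorem: every quadri-algebra embeds in some $\End(A)$. So does every algebra over the Hadamard square of the dendriform operad. For pairs of commuting Baxter operators the converse is false, and the new operations yield a counterexample of dimension six.
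\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be an infinitesimal bialgebra and let $\ast$ be the convolution of its endomorphisms. The main result of Aguiar and Loday \cite[3.2 and 3.3]{AL} is that
\[\beta(T)=\id\ast T \quad\text{and}\quad \gamma(T)=T\ast\id\]
are commuting Baxter operators on the composition algebra $\End(A)$, so that $\End(A)$ is a quadri-algebra. This refined a dendriform structure found by Aguiar \cite{A}, and Leroux \cite{Le} carried it over to nonzero weight. Does it account for all the interaction between $\beta$ and $\gamma$? And which quadri-algebras can be found inside some $\End(A)$?

A tensor product of two Baxter algebras also has two commuting Baxter operators, but it has more structure, since one may perform unrelated operations in the two factors. We show that all these operations exist on $\End(A)$ as well. Write $\Bax$, $\Dend$ and $\Quad$ for the operads of Baxter, dendriform and quadri-algebras, and $\ten$ for the Hadamard product. Over any field, we prove the following.
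\begin{enumerate}
\item The operad $\Bax\ten\Bax$ acts on $\End(A)$, extending the structures of \cite{AL}. For a suitable $A$ the action is faithful.
\item Every quadri-algebra, and every algebra over $\Dend\ten\Dend$, embeds in $\End(A)$ for some $A$.
\item There is a six-dimensional algebra with two commuting Baxter operators which embeds in no $(\End(A),\beta,\gamma)$.
\end{enumerate}

The dimensions $1,4,23,156,1162,\dots$ of $\Quad$ were conjectured in \cite{AL} and established by Vallette \cite{V}. Foissy \cite{F} showed that $\Quad$ is the suboperad of $\Dend\ten\Dend$ generated by the binary operations. The latter operad has dimensions $1,4,25,196,1764,\dots$, the squares of the Catalan numbers. The closest precedents we know for (2) are the embeddings of dendriform algebras in abstract Baxter algebras, due to Ebrahimi-Fard and Guo \cite{EG}, Chen and Mo \cite{CM}, and Gubarev and Kolesnikov \cite{GK}. By (3), one cannot reach $\End(A)$ from an abstract pair of Baxter operators in general, and our proof of (2) takes another route.

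In Section~\ref{S:crossed} we construct the action and deduce (3). In Section~\ref{S:hopf} we build infinitesimal bialgebras from Hopf modules and prove faithfulness. Section~\ref{S:rep} contains the proof of (2).

In Section~\ref{S:finite} we show that $A$ can be taken finite-dimensional for two classes of finite-dimensional quadri-algebras. Whether this is possible for all of them is left open.

\section{Crossed operations}\label{S:crossed}

\subsection{The operad of Baxter algebras}\label{S:bax}
The ground field $\field$ is arbitrary, algebras need not have a unit, and all operads are non-$\Sigma$-operads. A \emph{Baxter algebra} is an associative algebra with a linear operator $\beta$ such that
\[\beta(x)\beta(y)=\beta\bigl(\beta(x)y+x\beta(y)\bigr).\]

Let $\W$ be the operad of associative algebras with an arbitrary linear operator. A basis of $\W(n)$ is given by the \emph{bracketed words}. These are obtained from $x_1\cdots x_n$ by inserting properly nested pairs of brackets, each enclosing at least one letter, and $[a]$ stands for the operator applied to $a$. Composition is substitution. The brackets sit in $n+1$ \emph{gaps}, numbered $0,\dots,n$, gap $j$ being the one that follows $x_j$. Within a gap, the closing brackets precede the opening ones.

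The operad $\Bax$ is the quotient of $\W$ by the span of the elements
\begin{equation}\label{E:ideal}
\cdots[a][b]\cdots\ -\ \cdots[[a]b]\cdots\ -\ \cdots[a[b]]\cdots,
\end{equation}
where $a$ and $b$ are bracketed words and the three terms agree outside the displayed part.

\subsection{Hadamard products}\label{S:hadamard}
The Hadamard product of two operads has components $(\mathsf P\ten\mathsf P')(n)=\mathsf P(n)\ten\mathsf P'(n)$. If $D$ is a $\mathsf P$-algebra, $D'$ is a $\mathsf P'$-algebra and $U$ is an associative algebra, then $D\ten D'\ten U$ is an algebra over $\mathsf P\ten\mathsf P'$, with each factor computed separately.

The operad $\Dend$ is generated by two operations $\prec$ and $\succ$, with sum $\star$, subject to
\begin{equation}\label{E:dend}
\begin{gathered}
(x\prec y)\prec z=x\prec(y\star z),\qquad (x\succ y)\prec z=x\succ(y\prec z),\\
(x\star y)\succ z=x\succ(y\succ z).
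\end{gathered}
\end{equation}
It maps to $\Bax$ by ${\prec}\mapsto x_1[x_2]$ and ${\succ}\mapsto[x_1]x_2$. Let $\Omega$ be the span of $\prec$ and $\succ$. The operad $\Quad$ is generated by the basis
\[{\nwarrow}={\prec}\ten{\prec},\quad {\swarrow}={\prec}\ten{\succ},\quad
{\nearrow}={\succ}\ten{\prec},\quad {\searrow}={\succ}\ten{\succ}\]
of $\Omega\ten\Omega$. Its nine axioms are obtained by choosing an ordered pair of axioms in \eqref{E:dend} and equating the tensor product of their left sides with that of their right sides \cite[1.2 and 1.5]{AL}. We thus have morphisms
\[\Quad\longrightarrow\Dend\ten\Dend\longrightarrow\Bax\ten\Bax.\]

\subsection{Operations on endomorphisms}\label{S:operations}
An \emph{infinitesimal bialgebra}, or $\epsilon$-bialgebra, is an associative algebra $A$ with a coassociative coproduct $\Delta(a)=a_1\ten a_2$ satisfying
\begin{equation}\label{E:infbi}
\Delta(ab)=ab_1\ten b_2+a_1\ten a_2b.
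\end{equation}
Convolution is given by $(T\ast S)(a)=T(a_1)S(a_2)$. Choose a basis $(e_i)$ of $A$, with coordinate functionals $e_i^*$, and define endomorphisms of $A$ by
\[u_i(a)=e_ia,\qquad v_i(a)=e_i^*(a_1)a_2,\qquad u'_i(a)=ae_i,\qquad v'_i(a)=e_i^*(a_2)a_1.\]
For a given $a$, almost all $v_i(a)$ and $v_i'(a)$ vanish, and
\[\beta(T)=\sum_i u_iTv_i,\qquad \gamma(T)=\sum_i u'_iTv'_i.\]
Associativity and coassociativity give
\begin{equation}\label{E:commute}
u_iu'_j=u'_ju_i\qquad\text{and}\qquad v_iv'_j=v'_jv_i.
\end{equation}
In general $u_i$ does not commute with $v'_j$, nor $u'_j$ with $v_i$, so the order of the factors in the next definition matters.

Let $w$ and $w'$ be bracketed words on $n$ letters. Give each pair of brackets its own index. In $w$, replace the two brackets of the pair with index $i$ by $u_i$ and $v_i$, in this order. In $w'$ do the same with $u_i'$ and $v_i'$. Let $V_j$ and $U_j$ be the products, in the written order, of the closing and of the opening brackets of $w$ in gap $j$. Define $V'_j$ and $U'_j$ likewise from $w'$. Set $G_j=V'_jV_jU_jU'_j$ and
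\begin{equation}\label{E:action}
(w\ten w')(T_1,\dots,T_n)=\sum G_0\,T_1\,G_1\,T_2\cdots T_n\,G_n,
\end{equation}
the sum being over all values of the indices.

When we apply a term to a vector, working from right to left, each index is first met in some $v_i$ or $v'_i$. Hence only finitely many terms are nonzero on each vector, and the sum may be rearranged freely. It does not depend on the basis.

\subsection{Theorem}\label{T:main}
{\em For every $\epsilon$-bialgebra $A$, formula \eqref{E:action} makes $\End(A)$ an algebra over $\Bax\ten\Bax$. The operations $x_1x_2\ten x_1x_2$, $[x_1]\ten x_1$ and $x_1\ten[x_1]$ are composition, $\beta$ and $\gamma$.}

\begin{proof}
The second assertion is immediate, and $x_1\ten x_1$ acts as the identity.

We check that $\W\ten\W$ acts. Substitute $T_k=(z\ten z')(S_1,\dots,S_m)$ in \eqref{E:action}, and use a tilde for the factors coming from $z$ and $z'$. The first gap of a word contains only opening brackets, and the last gap only closing ones. By \eqref{E:commute}, the operators immediately to the left of $S_1$ and to the right of $S_m$ are therefore
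\begin{align*}
G_{k-1}\,\tilde U_0\tilde U'_0&=V'_{k-1}V_{k-1}\,(U_{k-1}\tilde U_0)\,(U'_{k-1}\tilde U'_0),\\
\tilde V'_m\tilde V_m\,G_k&=(\tilde V'_mV'_k)\,(\tilde V_mV_k)\,U_kU'_k.
\end{align*}
These are the operators attached to the corresponding gaps of $(w\circ_kz)\ten(w'\circ_kz')$. The other gaps are unaffected, so \eqref{E:action} respects composition.

Next let $w_0-w_1-w_2$ be an element of the form \eqref{E:ideal}, and let $w'$ be any word. Fix all indices except those of the two displayed pairs of brackets. In the gap between $a$ and $b$, the displayed brackets lie at the junction of $V_j$ and $U_j$, and no factor from $w'$ is placed there. So the terms of \eqref{E:action} for $w_0\ten w'$, $w_1\ten w'$ and $w_2\ten w'$ are
\[P\,u_iXv_i\,u_hYv_h\,P',\qquad P\,u_hu_iXv_iYv_h\,P',\qquad P\,u_iXu_hYv_hv_i\,P',\]
with the same endomorphisms $P,X,Y,P'$, which do not depend on $i$ and $h$. Summing over $i$ and $h$, we find that the contribution to $(w_0-w_1-w_2)\ten w'$ is
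\[P\Bigl(\beta(X)\beta(Y)-\beta\bigl(\beta(X)Y\bigr)-\beta\bigl(X\beta(Y)\bigr)\Bigr)P'.\]
This vanishes, because $\beta$ is a Baxter operator on $\End(A)$ \cite[3.2]{AL}. By \eqref{E:commute} we also have $G_j=V_jV'_jU'_jU_j$, so the same argument with $\gamma$ disposes of the relations in the second factor.
\end{proof}

Restricting to $\Quad$ gives
\begin{align*}
T\searrow S&=\beta\gamma(T)\,S, & T\nearrow S&=\beta(T)\gamma(S),\\
T\swarrow S&=\gamma(T)\beta(S), & T\nwarrow S&=T\,\beta\gamma(S),
\end{align*}
which is the structure of \cite[3.3]{AL}.

\subsection{Example. A crossed operation}\label{Ex:crossed}
The simplest operation in which a pair of brackets of $w$ crosses a pair of $w'$ is $\chi=[x_1x_2]x_3\ten x_1[x_2x_3]$. In Sweedler's notation,
\[\chi(R,S,T)(a)=T(a_1)_1\;R\Bigl(S\bigl(T(a_1)_2\bigr)\,a_2\Bigr).\]
Applying the Baxter relation to the second factor of $[x_1x_2]x_3\ten x_1[x_2][x_3]$, we get
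\begin{equation}\label{E:chi}
\beta\bigl(R\,\gamma(S)\bigr)\gamma(T)=\chi\bigl(R,\gamma(S),T\bigr)+\chi\bigl(R,S,\gamma(T)\bigr).
\end{equation}
The mere existence of $\chi$ imposes a condition on $\beta$ and $\gamma$.

\subsection{Corollary}\label{C:obstruction}
{\em Let $R,S\in\End(A)$. If $\gamma^3(S)=0$, then $\beta\bigl(R\,\gamma^2(S)\bigr)\,\gamma^2(S)=0$.}

\begin{proof}
Put $S_k=\gamma^k(S)$, and let $F(S,T)$ denote either side of \eqref{E:chi}. Computed from the right side, the sum $F(S_2,S_0)-F(S_1,S_1)+F(S_0,S_2)$ telescopes to $\chi(R,S_3,S_0)+\chi(R,S_0,S_3)=0$. Computed from the left side, it equals $-\beta(RS_2)S_2$.
\end{proof}

\subsection{Example. A pair that cannot be represented}\label{Ex:six}
Take the space with basis $y_0,y_1,y_2,p,q,r$ and put
\[y_0y_2=p,\qquad qy_2=r,\qquad \beta(p)=q,\qquad \gamma(y_0)=y_1,\qquad\gamma(y_1)=y_2.\]
All other products of basis elements, and all other values of $\beta$ and $\gamma$ on the basis, are zero.

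Every product of three elements vanishes, so this is an associative algebra. We have $\beta(x)\beta(y)=\gamma(x)\gamma(y)=0$ for all $x$ and $y$. The operator $\gamma$ kills all products, and $\beta$ kills $\beta(x)y+x\beta(y)$, which is a multiple of $r$. Finally, $\beta\gamma=\gamma\beta=0$. So $\beta$ and $\gamma$ are commuting Baxter operators. However,
\[\gamma^3(y_0)=0\qquad\text{and}\qquad\beta\bigl(y_0\,\gamma^2(y_0)\bigr)\gamma^2(y_0)=r\neq0.\]
By Corollary~\ref{C:obstruction}, this algebra embeds in no $(\End(A),\beta,\gamma)$. In particular, Theorem~\ref{T:main} is not a formal consequence of the commutation of $\beta$ and $\gamma$.

\section{Bialgebras from Hopf modules}\label{S:hopf}

\subsection{Hopf modules}\label{S:hopfmod}
Following \cite[Section 2]{A}, a \emph{Hopf module} over an $\epsilon$-bialgebra $B$ is a left module $N$ with a left comodule structure $\Lambda(n)=n_{-1}\ten n_0$ such that
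\[\Lambda(bn)=bn_{-1}\ten n_0+b_1\ten b_2n.\]
An example is $B$ itself. For $T\in\End(N)$ we put $\beta_N(T)(n)=n_{-1}T(n_0)$.

When $N$ is finite-dimensional, every Baxter operator on $\End(N)$ has this form. Indeed, any linear operator on $\End(N)$ can be written as $T\mapsto\sum a_iTb_i$. The Baxter identity then says that $r=\sum a_i\ten b_i$ solves the associative Yang--Baxter equation; this correspondence is due to Gubarev and Kolesnikov, see \cite{G1}. For such an $r$, the coproduct $\Delta(b)=\sum(a_i\ten b_ib-ba_i\ten b_i)$ makes $B=\End(N)$ an $\epsilon$-bialgebra, and $\Lambda(n)=\sum a_i\ten b_in$ makes $N$ a Hopf module over it \cite[Proposition 2.7]{A}.

\subsection{Proposition}\label{P:build}
{\em Let $N$ be a Hopf module over $B$, and let $V$ be a vector space. Then $\beta_N$ is a Baxter operator. There is an $\epsilon$-bialgebra structure on $A=B\oplus B\oplus(N\ten N\ten V)$ for which extension by zero is an injective morphism of $\Bax\ten\Bax$-algebras
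\[\End(N)\ten\End(N)\ten\End(V)\longrightarrow\End(A).\]}

\begin{proof}
Put $M=N\ten N\ten V$. Call the second copy of $B$ by the name $B'$, and give it the opposite product and the opposite coproduct; it is again an $\epsilon$-bialgebra. For $b\in B$, $b'\in B'$ and $m=n\ten n'\ten v$, set
\begin{gather*}
bm=bn\ten n'\ten v,\qquad mb'=n\ten b'n'\ten v,\\
\Delta(m)=n_{-1}\ten(n_0\ten n'\ten v)+(n\ten n'_0\ten v)\ten n'_{-1}\ \in\ (B\ten M)\oplus(M\ten B').
\end{gather*}
Let the products $BB'$ and $(M+B')(B+M)$ be zero. Since $M$ is a bimodule and a bicomodule, $A$ is associative and coassociative. For the products $bm$ and $mb'$, condition \eqref{E:infbi} is the Hopf module axiom. For the products declared to be zero, all its terms vanish. So $A$ is an $\epsilon$-bialgebra.

Choose the basis $(e_i)$ of $A$ to be a union of bases of $B$, $B'$ and $M$. Let $T_1,\dots,T_n\in\End(M)$, extended by zero. All the $v_i$ and $v_i'$ preserve $B\oplus B'$, so \eqref{E:action} vanishes on this subspace. Moreover, $v_i$ sends $M$ into $B\oplus B'$ unless $e_i\in B$, and $v'_i$ does so unless $e_i\in B'$. Apply a term of \eqref{E:action} to an element of $M$, from right to left. At the first closing bracket with one of these unwanted indices the vector enters $B\oplus B'$, and it stays there until the next $T_k$ kills it.

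Thus only $e_i\in B$ contributes for the brackets of $w$, and only $e_i\in B'$ for those of $w'$. For such indices, $u_i$ and $v_i$ act on the first factor $N$ of $M$, while $u_i'$ and $v'_i$ act on the second. Hence, if $T_k=P_k\ten P'_k\ten L_k$, then
\[(w\ten w')(T_1,\dots,T_n)=w(P_1,\dots,P_n)\ten w'(P'_1,\dots,P'_n)\ten L_1\cdots L_n,\]
where $w$ and $w'$ are evaluated with $\beta_N$. This proves the last assertion. The first follows by taking $V=\field$.
\end{proof}

The next proof encodes operations by rational functions, as Chapoton did for the dendriform operad \cite{Ch}.

\subsection{Theorem}\label{T:faithful}
{\em There is an $\epsilon$-bialgebra $A$ such that no nonzero element of any $\Bax(n)\ten\Bax(n)$ acts as zero on $\End(A)$.}

\begin{proof}
Let $N=B=\field[t]$, with the coproduct of divided differences $\Delta(t^p)=\sum_{i+j=p-1}t^i\ten t^j$. A tensor product of injective linear maps is injective. By Proposition~\ref{P:build} with $V=\field$, it is therefore enough to show that $\Bax$ acts faithfully on $\End(N)$.

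Call a bracketed word \emph{reduced} if any two pairs of brackets that open in the same gap also close in the same gap. A word that is not reduced contains a subword $[[a]b]$. Replacing it by $[a][b]-[a[b]]$ keeps the number of brackets and moves an opening bracket to a later gap. So the reduced words span $\Bax(n)$.

Let $\partial(t^p)=t^{p-1}$ for $p>0$, and $\partial(1)=0$. Then $\beta_N(T)=\sum_{m\geq0}t^mT\partial^{m+1}$. To a word $w$ we attach the series
\[f_w=\prod\ \sum_{m\geq0}z_i^{m}z_j^{-m-1}=\prod\frac1{z_j-z_i}.\]
There is one factor for each pair of brackets, opening in gap $i$ and closing in gap $j>i$, and the expansion is in powers of $z_0/z_1,\dots,z_{n-1}/z_n$.

Choose nonnegative integers $p_0,\dots,p_n$ and $q_0,\dots,q_n$. Let $T_j$ send $t^{p_j}$ to $t^{q_{j-1}}$ and kill the other monomials. In the expansion of $w(T_1,\dots,T_n)$, each gap contributes an operator $\partial^at^b$. This sends $t^q$ to $t^{q+b-a}$, or to zero if that exponent is negative. Hence the coefficient of $t^{p_0}$ in $w(T_1,\dots,T_n)(t^{q_n})$ is the coefficient of $\prod_jz_j^{p_j-q_j}$ in $f_w$. So any linear relation among the operations $w$ holds among the functions $f_w$.

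A reduced word is determined by the number $k_i$ of pairs opening in each gap $i$, together with the gap $j(i)$ in which they close when $k_i>0$. For such a word, $f_w=\prod_i(z_{j(i)}-z_i)^{-k_i}$. The functions $1$ and $(z_j-z_0)^{-k}$, with $j,k\geq1$, are linearly independent over $\field(z_1,\dots,z_n)$. By induction on the number of variables, distinct products of this form are linearly independent over $\field$.
\end{proof}

\section{The representation theorem}\label{S:rep}

\subsection{A dendriform structure on matrices}\label{S:Em}
Let $Y=\field\oplus\field^m$. The algebra $E_m=\End(Y)$ is the direct sum of the subalgebras $E_m^+$ and $E_m^-$ of block matrices of the forms
\[T_+=\begin{pmatrix}a&b\\0&aI_m\end{pmatrix}\qquad\text{and}\qquad T_-=\begin{pmatrix}0&0\\c&d\end{pmatrix}.\]
Write each $T\in E_m$ as $T_+-T_-$, and put
\[T\succ S=T_+S,\qquad T\prec S=TS_-.\]
This is the usual way of obtaining a dendriform algebra from a decomposition into two subalgebras \cite{E}.

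\subsection{Lemma}\label{L:Em}
{\em For every associative algebra $U$ there is an $\epsilon$-bialgebra $A$ and an injective morphism of $\Dend\ten\Dend$-algebras $E_m\ten E_m\ten U\to\End(A)$. If $U$ is finite-dimensional, so is $A$.}

\begin{proof}
Let $N=Y\oplus Y$, and define an operator on $\End(N)$ by
\[\begin{pmatrix}\ast&T\\ \ast&\ast\end{pmatrix}\longmapsto\begin{pmatrix}T_+&0\\0&T_-\end{pmatrix}.\]
It is a Baxter operator because $T_+S+TS_-=T_+S_+-T_-S_-$. The upper right corner is a dendriform subalgebra isomorphic to $E_m$. By \ref{S:hopfmod}, the operator is $\beta_N$ for a Hopf module structure over $B=\End(N)$. Now apply Proposition~\ref{P:build} with $V=\field\oplus U$, on which $U$ acts faithfully by left multiplication.
\end{proof}

\subsection{Generic matrices}\label{S:generic}
Put $E=E_1$. To map a quadri-algebra into $E\ten E\ten U$, we take for $U$ the algebra generated by the entries of a generic such map, in the spirit of Bergman's matrix reduction \cite{B1}. We treat one and two tensor factors together. So let $\ell=1$ and $Q$ a dendriform algebra, or let $\ell=2$ and $Q$ a quadri-algebra. In both cases the binary operations form the space $\Omega_\ell=\Omega^{\ten\ell}$.

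Let $C$ be the dual of $E$, and $C_\ell=C^{\ten\ell}$. If $\xi\in C_\ell$ and $f$ is an $n$-ary operation on $E^{\ten\ell}$, we write $\xi f\in C_\ell^{\ten n}$ for the multilinear form $\xi\circ f$. For $s=\xi_1\ten\cdots\ten\xi_n$ and $x_1,\dots,x_n\in Q$, we write
\[s\{x_1,\dots,x_n\}=(\xi_1\ten x_1)\cdots(\xi_n\ten x_n)\]
in the unital tensor algebra on $C_\ell\ten Q$, and extend linearly in $s$. Let $U(Q)$ be the quotient of this tensor algebra by the ideal generated by the elements
\begin{equation}\label{E:rel}
(\xi\omega)\{x,y\}-\xi\{\omega(x,y)\}\qquad(\xi\in C_\ell,\ \omega\in\Omega_\ell,\ x,y\in Q).
\end{equation}
Choose dual bases $(\varepsilon_j)$ and $(\varepsilon_j^*)$ of $E^{\ten\ell}$ and $C_\ell$. The relations say precisely that
\begin{equation}\label{E:phi}
\varphi:Q\to E^{\ten\ell}\ten U(Q),\qquad\varphi(x)=\sum_j\varepsilon_j\ten\varepsilon_j^*\{x\},
\end{equation}
preserves the operations.

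The entries $a,b,c,d$ of $T_+$ and $T_-$ form a basis of $C$. Multiplying matrices gives the following values of $\xi\omega$, with tensor signs omitted.
\[\begin{array}{c|cccc}
&\xi=a&\xi=b&\xi=c&\xi=d\\ \hline
\omega={\succ}&aa-bc&ab+ba-bd&ac&ad-bc\\
\omega={\prec}&bc&bd&dc-ac&bc-ad+dd
\end{array}\]
So $\xi\ten\omega\mapsto\xi\omega$ is an isomorphism from $C\ten\Omega$ onto the space $R$ with basis
\[aa,\quad ab+ba,\quad ac,\quad ad,\quad bc,\quad bd,\quad dc,\quad dd.\]
Order words of equal length lexicographically, with $a>b>c>d$. The \emph{leading words} of this basis are $aa,ab,ac,ad,bc,bd,dc,dd$. An \emph{overlap} is a word of length three whose two subwords of length two are both leading. There are twelve:
\[aaa,\ aab,\ aac,\ aad,\ abc,\ abd,\ adc,\ add,\ bdc,\ bdd,\ ddc,\ ddd.\]

A \emph{shape} of length $n$ is an $\ell$-tuple of words of length $n$. The shapes form a basis of $C_\ell^{\ten n}$. For $\ell=2$ we compare them by their first words, and then by their second words. This order is compatible with concatenation. The map $\xi\ten\omega\mapsto\xi\omega$ identifies $C_\ell\ten\Omega_\ell$ with $R_\ell=R^{\ten\ell}\subseteq C_\ell^{\ten2}$. The tensor product basis of $R_\ell$ has distinct leading shapes, namely the $\ell$-tuples of leading words. The overlaps of these shapes are the $12^\ell$ tuples of overlaps. Call a shape \emph{normal} if no two consecutive positions of it form a leading shape.

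\subsection{Proposition}\label{P:pbw}
{\em The maps $Q^{\ten n}\to U(Q)$, $x_1\ten\cdots\ten x_n\mapsto s\{x_1,\dots,x_n\}$, for all normal shapes $s$ of all lengths $n\geq0$, are injective, and $U(Q)$ is the direct sum of their images.}

\begin{proof}
We use Bergman's diamond lemma \cite[Theorem 1.2]{B2}. Choose a basis of $Q$. Compare monomials $s\{x_1,\dots,x_n\}$ in basis elements by length, and then by shape. This is a semigroup partial order with the descending chain condition.

Since $C_\ell\ten\Omega_\ell\cong R_\ell$, the relations \eqref{E:rel} can be written $g_\rho(x,y)$, depending linearly on $\rho\in R_\ell$. Let $\rho$ run over the basis of $R_\ell$, and $x,y$ over that of $Q$. We obtain a reduction system whose irreducible monomials are those of normal shape. Its only ambiguities are the monomials $s\{x,y,z\}$ with $s$ an overlap. By the diamond lemma, it suffices to show that the two reductions of such a monomial differ by a combination of multiples of relations whose leading monomials are smaller than $s\{x,y,z\}$.

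Each of the $3^\ell$ axioms gives two expressions for one ternary operation,
\[\alpha(x,y,z)=\sum_k\omega'_k\bigl(\omega_k(x,y),z\bigr)=\sum_k\eta'_k\bigl(x,\eta_k(y,z)\bigr).\]
The axiom holds in $E^{\ten\ell}$. So the span $Z$ of all the forms $\xi\alpha$ lies in $(R_\ell\ten C_\ell)\cap(C_\ell\ten R_\ell)$, and the leading shape of any nonzero element of $Z$ is an overlap. The map
\[C_\ell\ten\Omega_\ell\ten\Omega_\ell\to C_\ell^{\ten3},\qquad \xi\ten\omega'\ten\omega\mapsto\xi\circ\omega'\circ(\omega\ten\id),\]
is injective, since it consists of two applications of $\xi\ten\omega\mapsto\xi\omega$. The left sides of the axioms are linearly independent. Therefore $\dim Z=4^\ell\cdot3^\ell$, which is the number of overlaps. It follows that every overlap is the leading shape of an element of $Z$.

Expand $\zeta\in Z$ in the bases of $R_\ell\ten C_\ell$ and $C_\ell\ten R_\ell$, say $\zeta=\sum\rho\ten\theta=\sum\theta'\ten\rho'$, and set
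\[L(\zeta)=\sum g_\rho(x,y)\,\theta\{z\},\qquad L'(\zeta)=\sum\theta'\{x\}\,g_{\rho'}(y,z).\]
For $\zeta=\xi\alpha$ we have
\begin{align*}
L(\zeta)&=\zeta\{x,y,z\}-\sum_k(\xi\omega_k')\{\omega_k(x,y),z\}\\
&=\zeta\{x,y,z\}-\xi\{\alpha(x,y,z)\}-\sum_kg_{\xi\omega'_k}\bigl(\omega_k(x,y),z\bigr),
\end{align*}
and in the same way
\[L'(\zeta)=\zeta\{x,y,z\}-\xi\{\alpha(x,y,z)\}-\sum_kg_{\xi\eta'_k}\bigl(x,\eta_k(y,z)\bigr).\]
The two values of $\alpha(x,y,z)$ agree because the axiom holds in $Q$. By linearity, for every $\zeta\in Z$ the difference $L(\zeta)-L'(\zeta)$ is a combination of relations $g$, whose leading monomials have length two.

Finally, take $\zeta$ with leading shape $s$ and leading coefficient $1$. Then $L(\zeta)$ and $L'(\zeta)$ are the two multiples of relations that reduce $s\{x,y,z\}$, plus multiples with smaller leading monomials. This resolves the ambiguity.
\end{proof}

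\subsection{Theorem}\label{T:rep}
{\em Let $Q$ be a quadri-algebra, or an algebra over $\Dend\ten\Dend$. Then there exist an associative algebra $U$, an $\epsilon$-bialgebra $A$, and injective morphisms
\[Q\longrightarrow E\ten E\ten U\longrightarrow\End(A).\]}

\begin{proof}
The second morphism is given by Lemma~\ref{L:Em}. If $Q$ is a quadri-algebra, take $U=U(Q)$. Shapes of length one are normal, so \eqref{E:phi} is injective by Proposition~\ref{P:pbw}.

For the other case we recast Proposition~\ref{P:pbw}, with $\ell=1$, as a retraction of right $\Dend$-modules. The link between such modules and theorems of Poincar\'e--Birkhoff--Witt type is due to Dotsenko and Tamaroff \cite{DT}.

For a dendriform algebra $D$, let $\pr:U(D)\to C\ten D$ be the projection onto the summands of length one. It is natural in $D$. Take $D$ free on $x_1,x_2,\dots$. Reductions only multiply adjacent arguments, so there are linear maps $p:C^{\ten n}\to C\ten\Dend(n)$ with
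\[\pr\bigl(s\{x_1,\dots,x_n\}\bigr)=p(s)(x_1,\dots,x_n).\]
By naturality, this formula holds for arbitrary elements of any $D$. For $f\in\Dend(m)$, let $s\circ_if$ be obtained by applying $\xi\mapsto\xi f$ to the $i$th factor of $s$. Since \eqref{E:phi} is a morphism, we have $(\xi f)\{y_1,\dots,y_m\}=\xi\{f(y_1,\dots,y_m)\}$ in $U(D)$. Consequently
\begin{equation}\label{E:retract}
p(s\circ_if)=p(s)\circ_if,\qquad\text{and}\qquad p(\xi)=\xi\ten\id\ \text{ for }\xi\in C.
\end{equation}

Now let $Q$ be an algebra over $\Dend\ten\Dend$. Let $U$ be the quotient of the tensor algebra on $C_2\ten Q$ by the ideal $J$ generated by the elements
\[(\xi h)\{y_1,\dots,y_m\}-\xi\{h(y_1,\dots,y_m)\},\]
for $\xi\in C_2$, $h\in\Dend(m)\ten\Dend(m)$ and $y_i\in Q$. Formula \eqref{E:phi} defines a morphism $Q\to E\ten E\ten U$. Define a linear map $\Pi$ from the tensor algebra to $C_2\ten Q$ by $\Pi(1)=0$ and
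\[\Pi\bigl((s\ten s')\{x_1,\dots,x_n\}\bigr)=\bigl(p(s)\ten p(s')\bigr)(x_1,\dots,x_n)\qquad(s,s'\in C^{\ten n}).\]
The ideal $J$ is spanned by the differences
\[\bigl((s\circ_if)\ten(s'\circ_if')\bigr)\{\dots,y_1,\dots,y_m,\dots\}-(s\ten s')\{\dots,(f\ten f')(y_1,\dots,y_m),\dots\}.\]
By \eqref{E:retract}, $\Pi$ vanishes on $J$ and is the identity on $C_2\ten Q$. So $C_2\ten Q$ injects into $U$, and the morphism is injective.
\end{proof}

\subsection{Corollary}\label{C:converse}
{\em For a vector space $Q$ with four binary operations, the following are equivalent:
\begin{enumerate}
\item $Q$ is a quadri-algebra;
\item $Q$ embeds in a tensor product of two dendriform algebras;
\item $Q$ embeds in $\End(A)$, for some $\epsilon$-bialgebra $A$.
\end{enumerate}}

\begin{proof}
By Theorem~\ref{T:rep}, (1) implies both (2) and (3), since $E\ten U$ is a dendriform algebra. The reverse implications are \cite[1.5 and 3.3]{AL}.
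\end{proof}

Applied to a free algebra, Theorem~\ref{T:rep} also shows that $\Dend\ten\Dend$ acts faithfully on some $\End(A)$. There we obtain $25$ independent ternary operations, of which the composites of quadri-algebra operations span only $23$.

\section{Finite-dimensional representations}\label{S:finite}

The algebra $U(Q)$ is infinite-dimensional whenever $Q\neq0$. We describe two cases in which a finite-dimensional algebra can replace it. A quadri-algebra is \emph{nilpotent} if, for some $\nu$, all products of at least $\nu$ elements vanish.

\subsection{Proposition}\label{P:nilpotent}
{\em A finite-dimensional nilpotent quadri-algebra embeds in $\End(A)$ for some finite-dimensional $\epsilon$-bialgebra $A$.}

\begin{proof}
Let $Q_k$ be the span of the products of at least $k$ elements. Choose a basis of $Q$ compatible with the filtration $Q=Q_1\supseteq\cdots\supseteq Q_\nu=0$. The weight of a basis element is the largest $k$ such that it lies in $Q_k$, and the weight of $s\{x_1,\dots,x_n\}$ is the sum of the weights of the $x_i$. Reductions never decrease the weight. So the monomials of normal shape and weight at least $\nu$ span an ideal $I$ of $U(Q)$. It has finite codimension and meets $C_2\ten Q$ trivially. Apply Lemma~\ref{L:Em} to $U(Q)/I$.
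\end{proof}

\subsection{Proposition}\label{P:ado}
{\em A dendriform algebra $D$ of finite dimension $m\geq1$ embeds in $E_m\ten\End(D)$.}

\begin{proof}
Identify $D\oplus(D\ten D)$ with $(\field\oplus\field^m)\ten D$ by taking coordinates in the second factor of $D\ten D$. For $x\in D$, define endomorphisms of this space by
\begin{align*}
\rho_+(x)(v)&=x\succ v,&\rho_+(x)(s\ten v)&=(x\prec s)\succ v+(x\succ s)\ten v,\\
\rho_-(x)(v)&=x\ten v,&\rho_-(x)(s\ten v)&=(x\star s)\ten v.
\end{align*}
Then $\rho_\pm(x)\in E_m^\pm\ten\End(D)$. The difference $\sigma=\rho_+-\rho_-$ satisfies
\[\sigma(x)(v)=x\succ v-x\ten v,\qquad\sigma(x)(s\ten v)=\sigma(x\prec s)(v),\]
so $\sigma$ is injective. We must show that $\sigma(x)\rho_-(y)=\sigma(x\prec y)$ and $\rho_+(x)\sigma(y)=\sigma(x\succ y)$.

The first equality is immediate on $v$, and on $s\ten v$ it follows from the first axiom in \eqref{E:dend}. For the second, the third axiom gives
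\[\rho_+(x)\sigma(y)(v)=x\succ(y\succ v)-(x\prec y)\succ v-(x\succ y)\ten v=\sigma(x\succ y)(v).\]
It follows that $\rho_+(x)\sigma(y)(s\ten v)=\sigma\bigl(x\succ(y\prec s)\bigr)(v)$, and by the second axiom this equals $\sigma(x\succ y)(s\ten v)$.
\end{proof}

\subsection{Corollary}\label{C:tensor}
{\em The tensor product of two finite-dimensional dendriform algebras embeds, as an algebra over $\Dend\ten\Dend$, in $\End(A)$ for some finite-dimensional $\epsilon$-bialgebra $A$.}

\begin{proof}
After adding direct summands with zero products, we may assume that both factors have the same dimension $m\geq1$. Apply Proposition~\ref{P:ado} to each, and then Lemma~\ref{L:Em}.
\end{proof}

\subsection{Question}\label{Q:ado}
{\em Does every finite-dimensional quadri-algebra embed in $\End(A)$ for some finite-dimensional $\epsilon$-bialgebra $A$?}

We do not know the answer. By Corollary~\ref{C:tensor}, it would be enough to embed such an algebra in a tensor product of two finite-dimensional dendriform algebras. By Theorem~\ref{T:main}, it is necessary that it embed in a finite-dimensional algebra over $\Dend\ten\Dend$. Statements of this kind can fail even when an infinite-dimensional embedding exists: Gubarev \cite{G2} has shown this for the embedding of pre-Lie algebras in dendriform algebras.

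\begin{thebibliography}{99}

\bibitem{A} M. Aguiar, \emph{Infinitesimal bialgebras, pre-Lie and dendriform algebras}, in: Hopf algebras, Lecture Notes in Pure and Appl. Math. 237, Dekker, 2004; arXiv:math/0211074.

\bibitem{AL} M. Aguiar and J.-L. Loday, \emph{Quadri-algebras}, J. Pure Appl. Algebra 191 (2004), 205--221; arXiv:math/0309171.

\bibitem{B1} G. M. Bergman, \emph{Coproducts and some universal ring constructions}, Trans. Amer. Math. Soc. 200 (1974), 33--88.

\bibitem{B2} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

\bibitem{Ch} F. Chapoton, \emph{The anticyclic operad of moulds}, Int. Math. Res. Not. 2007, no. 20.

\bibitem{CM} Y. Chen and Q. Mo, \emph{Embedding dendriform algebra into its universal enveloping Rota--Baxter algebra}, Proc. Amer. Math. Soc. 139 (2011), 4207--4216.

\bibitem{DT} V. Dotsenko and P. Tamaroff, \emph{Endofunctors and Poincar\'e--Birkhoff--Witt theorems}, Int. Math. Res. Not. 2021, no. 16, 12670--12690.

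\bibitem{E} K. Ebrahimi-Fard, \emph{Loday-type algebras and the Rota--Baxter relation}, Lett. Math. Phys. 61 (2002), 139--147.

\bibitem{EG} K. Ebrahimi-Fard and L. Guo, \emph{Rota--Baxter algebras and dendriform algebras}, J. Pure Appl. Algebra 212 (2008), 320--339.

\bibitem{F} L. Foissy, \emph{Free quadri-algebras and dual quadri-algebras}, arXiv:1504.06056.

\bibitem{G1} V. Gubarev, \emph{Rota--Baxter operators on unital algebras}, Mosc. Math. J. 21 (2021), 325--364.

\bibitem{G2} V. Gubarev, \emph{Failure of Ado-type theorems for preLie and postLie algebras}, arXiv:2609.29582.

\bibitem{GK} V. Gubarev and P. Kolesnikov, \emph{Embedding of dendriform algebras into Rota--Baxter algebras}, Cent. Eur. J. Math. 11 (2013), 226--245.

\bibitem{Le} P. Leroux, \emph{Ennea-algebras}, J. Algebra 281 (2004), 287--302.

\bibitem{V} B. Vallette, \emph{Manin products, Koszul duality, Loday algebras and Deligne conjecture}, J. Reine Angew. Math. 620 (2008), 105--164.

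\end{thebibliography}

\end{document}
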